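\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Vc{{\mathcal V}}
\newcommand\Wc{{\mathcal W}}
\newcommand\Sf{{\mathfrak S}_{g,d}}
\newcommand\Cf{{\mathfrak C}_{g,d}}
\newcommand\Cb{\overline{\mathfrak C}_{g,d}}
\newcommand\Mb{\overline{\mathfrak M}_{g,d}}
\newcommand\Pb{\overline{\mathcal P}_{g,d}}
\newcommand\mf{{\mathfrak m}}
\newcommand\bos{{\mathrm{bos}}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ber{\operatorname{Ber}}
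\newcommand\Pic{\operatorname{Pic}}

\begin{document}
\title[Supermoduli of stable $N=2$ SUSY curves]{THE SUPERMODULI OF STABLE $N=2$ SUSY CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compactify the moduli of supercurves of dimension $(1|1)$, or equivalently of $N=2$ SUSY curves, answering a question of Ott. We prove that the superstack of stable supercurves is smooth, and that a blow-up which only changes the odd directions turns it into the supermoduli of stable $N=2$ SUSY curves. The resulting compactification is smooth, has a normal crossing boundary $\Delta$, carries the duality of supercurves, and in degrees $0<d<2g-2$ has a proper good moduli space. Its canonical bundle is $\lambda^2(-\Delta)$, where $\lambda$ is the Berezinian Hodge bundle.
\end{abstract}
\maketitle

\section{Introduction}

The worldsheet of a string may carry $N=0$, $1$ or $2$ supersymmetries. In each case the amplitudes are integrals over a noncompact moduli space, and to control them at infinity one needs a compactification together with a formula for its canonical bundle. For $N=0$ these are the Deligne--Mumford stack of stable curves and the isomorphism $K\simeq\lambda^{13}(-2\Delta)$ \cite{HM}. The exponent $13$ is half the critical dimension of the bosonic string.

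The case $N=1$ is by now well understood. The supermoduli of smooth SUSY curves was constructed by LeBrun and Rothstein \cite{LR}, and as a superstack by Codogni and Viviani \cite{CV}. A compactification was outlined by Deligne in a letter to Manin \cite{Del}. Complete constructions were given by Moosavian and Zhou \cite{MZ} and by Felder, Kazhdan and Polishchuk \cite{FKP}, and a logarithmic variant is due to Wakabayashi \cite{Wak}. It is proved in \cite{FKP} that $K\simeq\lambda^5(-2\Delta_{NS}-\Delta_R)$, which extends Voronov's super Mumford isomorphism \cite{Vor} to the boundary.

Much less is known for $N=2$. These curves were studied by Cohn \cite{Cohn} and by Falqui and Reina \cite{FR}. Deligne \cite{Del} and Dolgikh, Rosly and Schwarz \cite{DRS} found that an (untwisted) $N=2$ SUSY curve is the same thing as a smooth supercurve of dimension $(1|1)$ with no additional structure. Exchanging the two supersymmetries then gives a duality on supercurves; see also \cite{BR}. The deformations of smooth supercurves are treated in \cite{Vai,Kne}. Recently Ott \cite{Ott} proved that stable supercurves, that is, nodal supercurves without a superconformal structure, form an algebraic superstack. She asked whether this superstack is Deligne--Mumford, and whether it has a properness or compactification property like the classical one. As far as we know, neither its smoothness nor a compactification of the $N=2$ supermoduli has been established before.

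Here we solve these problems in every genus $g\ge2$, for curves without punctures. The first question has an immediate negative answer, since the odd functions on a supercurve can be rescaled. So the classical model to follow is the compactified universal Picard stack of Caporaso \cite{Cap} and Pandharipande \cite{Pan}, and properness has to be understood in terms of good moduli spaces. We obtain two smooth compactifications of the supermoduli of smooth supercurves of genus $g$ and degree $d$, related by a finite morphism
$$
p\colon\Mb\longrightarrow\Cb .
$$
Both have dimension $(4g-4\,|\,4g-4)$, and both have the compactified Picard stack as bosonic reduction. The superstack $\Cb$ parameterizes stable supercurves which satisfy the usual semistability condition. In it the singular curves occur in codimension $(1|1)$, because a node has odd smoothing parameters as well as even ones. Blowing up the branches of this locus gives $\Mb$, which we prove to be the supermoduli of stable $N=2$ SUSY curves. Its boundary $\Delta$ is a normal crossing divisor, the duality extends to it, and for $0<d<2g-2$ it has a proper good moduli space. Finally, with $\lambda=\Ber R\pi_*\Oc$, we prove that
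$$
K_{\Cb}\simeq\lambda^2,\qquad K_{\Mb}\simeq\lambda^2(-\Delta).
$$
The exponent is the one predicted by the critical dimension $4$ of the $N=2$ string \cite{OV}. The $N=2$ Mumford form thus has only logarithmic poles, and on $\Cb$ it has no poles at all.

Let us describe the contents. Section \ref{s:super} fixes the notation and recalls the duality of supercurves. In Section \ref{s:stable} we compute the versal deformations of the two kinds of nodes as plain superschemes. The Neveu--Schwarz node is not a complete intersection, but it turns out to be unobstructed, with a base of dimension $(2|2)$ (Proposition \ref{p:versal}). The smoothness of the superstack of stable supercurves follows (Theorem \ref{t:smooth}).

Section \ref{s:N2} contains the construction of $\Mb$. We define a stable $N=2$ SUSY curve as a pair of stable supercurves in duality, and we show that such pairs are classified by the blow-up (Theorem \ref{t:main}). The good moduli space is obtained in Theorem \ref{t:good}.

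In Section \ref{s:can} we compute the canonical bundles (Theorem \ref{t:can}). The tool is a canonical trivialization of the Berezinian of cohomology for unimodular bundles of rank $(n|n)$. It extends to vector bundles on nodal curves the argument used by Voronov \cite{Vor} for line bundles. We also show that for $0<d<2g-2$ the Mumford form is unique up to a constant (Proposition \ref{p:unique}).

\section{Superschemes and supercurves}\label{s:super}

We work over $\C$. General references for this section are \cite{BHP,FKP}.

\subsection{Superschemes and superstacks}
Superschemes are locally of finite type, except in some local arguments over complete or henselian rings. We denote by $\Nc_S\subset\Oc_S$ the ideal generated by the odd functions and by $S_\bos$ the ordinary scheme it defines. The \'etale sites of $S$ and $S_\bos$ coincide. We write $\Theta$ for tangent sheaves and $\Pi$ for the change of parity. A \emph{power series superalgebra} has finitely many even and odd variables.

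The bosonic reduction of a superstack is its restriction to ordinary schemes. A \emph{chart} of an algebraic superstack is a smooth morphism to it from a superscheme.

\begin{lemma}\label{l:hartogs}
Let $S$ be smooth, or the spectrum of a power series superalgebra. Let $X$ be either $S$, or a flat $S$-superscheme of finite type whose fibres have structure sheaf $\Oc_C\oplus\Pi F$, with $C$ a nodal curve and $F$ torsion-free of rank one. If $j\colon U\hookrightarrow X$ is open with complement of codimension at least $2$, then $\Oc_X=j_*\Oc_U$.
\end{lemma}
\begin{proof}
The quotients of the finite filtration $\Nc_S^k\Oc_X$ are locally direct sums of copies of the structure sheaf of $X\times_SS_\bos$, up to parity. The even and odd parts of this sheaf are flat over a regular scheme and have Cohen--Macaulay fibres. Hence they have depth at least $2$ along $X-U$.
\end{proof}

\begin{lemma}\label{l:approx}
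Let $A$ be the henselization at a point of a superalgebra of finite type over a power series superalgebra. A solution in $\widehat A$ of finitely many polynomial equations over $A$, in even and odd unknowns, can be approximated to any order by a solution in $A$.
\end{lemma}
\begin{proof}
The even part $A_0$ is an excellent henselian local ring, and $A$ is a finite $A_0$-module. A finite presentation of this module turns the equations into polynomial equations over $A_0$. To these the approximation theorem of Artin and Popescu applies \cite{Art,Pop}.
\end{proof}

\subsection{The dual supercurve}\label{ss:dual}
We recall the construction of \cite{Del,DRS}, see also \cite{BR}. Let $U\to S$ be smooth of relative dimension $(1|1)$, and let $Y\to U$ parameterize the subbundles of rank $(0|1)$ of $\Theta_{U/S}$. In relative coordinates $(z,\theta)$ such a subbundle is spanned by
$$
D=\partial_\theta+\rho\,\partial_z
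$$
with $\rho$ odd, and $(z,\theta,\rho)$ are coordinates on $Y$. The odd vector fields $\partial_\rho$ and $D$ on $Y$ square to zero, their bracket is $\partial_z$, and the two distributions they span do not depend on the coordinates. A smooth superscheme of relative dimension $(1|2)$ with such an ordered pair of distributions is an \emph{$N=2$ SUSY curve}, and $U\mapsto Y$ is an equivalence.

The functions annihilated by $D$ define the \emph{dual supercurve} $\check U\to S$. Any coordinates $(z',\theta')$ on $U$ give coordinates
\begin{equation}\label{e:dual}
\check\theta'=\frac{Dz'}{D\theta'},\qquad \check z'=z'-\theta'\check\theta'
\end{equation}
on $\check U$. The construction commutes with base change and \'etale localization, $\check U_\bos=U_\bos$, and the dual of $\check U$ is $U$. Over an ordinary base, the dual of $(C,\Oc_C\oplus\Pi F)$ has odd part $\omega_C\otimes F^{-1}$, with $\check\theta$ corresponding to $dz\otimes\theta^{-1}$.

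\section{Stable supercurves}\label{s:stable}

From now on we fix integers $g\ge2$ and $d$.

\subsection{The superstack of stable supercurves}

\begin{defin}\label{d:stable}
A stable supercurve of genus $g$ and degree $d$ is a proper flat morphism $\pi\colon X\to S$ whose geometric fibres have the form $(C,\Oc_C\oplus\Pi F)$. Here $C$ is a stable curve of genus $g$, the sheaf $F$ is torsion-free of rank one on each component, $\chi(F)=d+1-g$, and $F\cdot F=0$. We say that $X$ is \emph{balanced} if all the sheaves $F$ are slope semistable with respect to $\omega_C$.
\end{defin}

We denote by $\Sf\supset\Cb\supset\Cf$ the superstack of stable supercurves and its open substacks of balanced and of smooth supercurves.

The algebraicity of the moduli of stable supercurves is due to Ott \cite{Ott}. With Definition \ref{d:stable} it can be seen as follows. Over an affine base a relatively ample line bundle on $X_\bos$ extends to $X$, since the obstructions lie in second cohomology groups of coherent sheaves. So $X$ embeds, locally on $S$, in a projective superspace \cite[Appendix A]{FKP}. By \cite{BHP} the Hilbert and Isom functors are then representable. The stable supercurves with $H^1(\Oc_X(1))=0$ form open subsets of the Hilbert superschemes. These cover $\Sf$, and they are smooth over it, because $\Oc_X(1)$ and its sections extend to every infinitesimal deformation of $X$.

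Over an ordinary scheme a stable supercurve is just a flat family of pairs $(C,F)$. Indeed, the product $F\otimes F\to\Oc_C$ vanishes on the smooth locus, which is schematically dense. Thus the bosonic reduction of $\Cb$ is the stack $\Pb$ of semistable torsion-free sheaves of rank one on stable curves. This stack is irreducible and of finite type, it has affine diagonal, and it has a projective good moduli space $\overline P_{g,d}$ \cite{Cap,Pan}; see \cite{MV,Coo} for the formulation in terms of stacks. In particular, $\Cb$ is of finite type and universally closed. The scalar automorphisms of $F$ show that none of our superstacks is Deligne--Mumford.

\subsection{Deformations of the nodes}
A torsion-free module of rank one over $\C[[x,y]]/(xy)$ is either free or isomorphic to $\C[[x]]\oplus\C[[y]]$. Accordingly, a node of a stable supercurve is of \emph{Ramond} (R) or of \emph{Neveu--Schwarz} (NS) type. These singularities are the central fibres of the following two families, where Latin letters are even and Greek letters are odd:
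\begin{align}
&xy=t+\tau\theta; \label{e:R}\\
&xy=t_1t_2+\tau_1\theta+\tau_2\psi,\qquad x\psi=t_1\theta,\qquad y\theta=t_2\psi,\qquad\theta\psi=0. \label{e:NS}
\end{align}
The fibre coordinates are $(x,y,\theta)$ and $(x,y,\theta,\psi)$, and the \emph{parameters} are $(t,\tau)$ and $(t_1,\tau_1,t_2,\tau_2)$. For $\tau_1=\tau_2=0$, the family \eqref{e:NS} is Faltings' deformation of a nodal curve with a sheaf \cite{Fal}. Setting also $t_1=-t_2$ one gets Deligne's deformation of the superconformal NS node \cite{Del}.

Let $A$ be a flat deformation of the complete local ring of a node over a complete local superalgebra $R$. A \emph{presentation} of $A$ is an isomorphism with the completion of \eqref{e:R} or \eqref{e:NS} at the origin, for some values of the parameters in $\mf_R$.

\begin{prop}\label{p:versal}
The families \eqref{e:R} and \eqref{e:NS} are flat, and their Kodaira--Spencer maps at the origin are bijective. If $R'\to R$ is a surjection of Artin local superalgebras and $A'$ is a flat deformation of a node over $R'$, then every presentation of $A'\otimes_{R'}R$ lifts to a presentation of $A'$.
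\end{prop}
\begin{proof}
Let $A_0$ be the complete local ring of the node and $T^1$ its space of first order deformations. The R node is a hypersurface, so \eqref{e:R} is flat, and $T^1=A_0/(x,y)$ has basis $1,\theta$.

The ideal of the NS node is generated by $f_1=xy$, $f_2=x\psi$, $f_3=y\theta$, $f_4=\theta\psi$. It is the tensor product of the ideals $(x,\theta)\subset\C[x,\theta]$ and $(y,\psi)\subset\C[y,\psi]$. Hence the relations among the $f_i$ are generated by
$$
\theta f_1-xf_3,\quad\theta f_3,\quad\theta f_2-xf_4,\quad\theta f_4;\qquad
\psi f_1-yf_2,\quad\psi f_2,\quad\psi f_3+yf_4,\quad\psi f_4 .
$$
Let $F_1,\dots,F_4$ be the differences of the two sides of the equations \eqref{e:NS}. Replacing $f_i$ by $F_i$ in the eight expressions gives, in the same order,
$$
t_2F_2+\tau_2F_4,\quad -t_2F_4,\quad0,\quad0;\qquad t_1F_3-\tau_1F_4,\quad t_1F_4,\quad0,\quad0 .
$$
All the relations lift. As the equations are homogeneous, the family is flat everywhere.

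An element of $T^1$, of either parity, is represented by $(a_1,\dots,a_4)\in A_0^4$ satisfying the eight relations. The first and third relations force the $a_i$ to lie in the maximal ideal, which is the direct sum $(x,\theta)\oplus(y,\psi)$. The first four relations only involve the components in $(x,\theta)$. They say that the components of $(a_1,a_3)$, and those of $(a_2,a_4)$, are solutions $(a,b)$ of
$$
\theta a=xb,\qquad\theta b=0
$$
in $\C[[x]][\theta]$. Every solution can be written as $(xh,\theta h)+c\,(\theta,0)$, with a uniquely determined $c\in\C$. The terms $(xh,\theta h)$ are exactly those produced by changing the coordinates $y$ and $\psi$. The last four relations are symmetric to the first four. So $T^1$ has the basis
$$
f_1\mapsto\theta,\qquad f_2\mapsto\theta,\qquad f_1\mapsto\psi,\qquad f_3\mapsto\psi,
$$
and these classes correspond to $\tau_1,t_1,\tau_2,t_2$.

For the last claim we may assume that the kernel $J$ of $R'\to R$ is annihilated by $\mf_{R'}$. Lift the parameters arbitrarily. By flatness we get a second lifting of $A'\otimes_{R'}R$, which differs from $A'$ by an even element of $T^1\otimes J$. We cancel this difference by adding elements of $J$ to the parameters.
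\end{proof}

\subsection{Smoothness}

\begin{lemma}\label{l:global}
Let $R'\to R$ be a surjection of Artin local superalgebras and $X$ a stable supercurve over $R$. Any flat liftings to $R'$ of the complete local rings of $X$ at the nodes are induced by a flat lifting of $X$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset X$ be a finite set which contains the nodes and meets every component. Its complement $j\colon V\hookrightarrow X$ is affine and smooth over $R$, so it has a smooth lifting $V'$. For $q\in\Sigma$ let $A'_q$ be the given lifting of $\widehat\Oc_{X,q}$, or any flat lifting if $q$ is not a node. Let $K'_q$ be its total ring of fractions. By smoothness, the natural map $\Oc(V)\to K'_q\otimes_{R'}R$ lifts to a map $\Oc(V')\to K'_q$. Consider the difference morphism
$$
j_*\Oc_{V'}\oplus\bigoplus_{q\in\Sigma}A'_q\longrightarrow\bigoplus_{q\in\Sigma}K'_q ,
$$
where the rings are regarded as skyscraper sheaves. Both sides are flat over $R'$. After tensoring with $R$ the morphism is surjective with kernel $\Oc_X$. Hence it is surjective, and its kernel is an $R'$-flat sheaf of superalgebras which lifts $\Oc_X$. This defines a lifting $X'$ of $X$. The maps $\widehat\Oc_{X',q}\to A'_q$ are isomorphisms, since they are maps of flat $R'$-modules which become isomorphisms over $R$.
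\end{proof}

\begin{thm}\label{t:smooth}
The superstack $\Sf$ is smooth of dimension $(4g-4\,|\,4g-4)$, and $\Cf$ is dense in it. Let $S$ be a chart, $X\to S$ its family and $s\in S$ a closed point. Then the nodes of $X_s$ have presentations over $\widehat\Oc_{S,s}$ whose parameters
$$
(t_1,\tau_1),\dots,(t_n,\tau_n),
$$
one pair for each R node and two for each NS node, are part of a system of coordinates.
\end{thm}
\begin{proof}
By Proposition \ref{p:versal} the deformations of the nodes are unobstructed, so by Lemma \ref{l:global} the same holds for those of $X_s$. This proves smoothness. The presentations are obtained by applying Proposition \ref{p:versal} to the rings $\widehat\Oc_{S,s}/\mf^k$. Every first order deformation of the nodes comes from a tangent vector to $S$, again by Lemma \ref{l:global}. Since the local Kodaira--Spencer maps are bijective, the differentials of the parameters are independent. The fibres are smooth where $t_1\cdots t_n\ne0$, so $\Cf$ is dense.

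The first order deformations of a smooth supercurve $X$ are classified by $H^1(\Theta_X)$ (\cite{Vai}, \cite[Section 2]{BHR}), so the dimension is $-\chi(\Theta_X)$. The even part of $\Theta_X$ is an extension of $\omega_C^{-1}$ by $\Oc_C$, and contributes $(3g-3)+(g-1)$. The odd part is
\begin{equation}\label{e:odd}
F^{-1}\oplus(F\otimes\omega_C^{-1}),
\end{equation}
and contributes $(g-1+d)+(3g-3-d)$.
\end{proof}

For a chart $S$ we let $S^0\subset S^1\subset S$ be the open sets where the fibre is smooth, respectively has at most one node, that node being of type R. Near $s$ they are the loci where none, respectively at most one, of the $t_i$ vanishes. So $S-S^1$ has codimension at least $2$. Moreover, by \eqref{e:R} the total space of $X$ is smooth over $\C$ above $S^1$.

\section{Supermoduli of stable $N=2$ SUSY curves}\label{s:N2}

The equation $t=0$ in \eqref{e:R} has no intrinsic meaning, since a translation of $\theta$ by an odd constant $\epsilon$ changes $t$ by $\tau\epsilon$. Only the ideal $(t,\tau)$ is well defined. We shall see that blowing up this ideal amounts to choosing an extension of the dual curve across the node. We proceed in four steps:
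\begin{enumerate}
\item definition of stable $N=2$ SUSY curves;
\item construction of the blow-up;
\item identification of the blow-up with the moduli of stable $N=2$ SUSY curves;
\item construction of the good moduli space.
\end{enumerate}

\subsection{Stable $N=2$ SUSY curves}
Consider the two families with the odd parameters set to zero:
\begin{equation}\label{e:models}
xy=t;\qquad\qquad xy=t_1t_2,\quad x\psi=t_1\theta,\quad y\theta=t_2\psi,\quad\theta\psi=0 .
\end{equation}
In both cases the smooth locus is $U=\{x\ne0\}\cup\{y\ne0\}$. We compute its dual.

In the R case normalize $D$ by $D\theta=1$. The functions
\begin{equation}\label{e:dualR}
\check\theta=\frac{Dx}{x}=-\frac{Dy}{y},\qquad\check x=x(1-\theta\check\theta),\qquad\check y=y(1+\theta\check\theta)
\end{equation}
are regular on $\check U$, and $\check x\check y=t$.

In the NS case $(x,\theta)$ are coordinates where $x\neq0$, and $(y,\psi)$ are coordinates where $y\ne0$. On these two open sets we put, respectively,
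\begin{equation}\label{e:dualNS}
\check\theta=\frac{Dx}{D\theta},\quad\check x=x-\theta\check\theta;\qquad\qquad
\check\psi=-\frac{Dy}{D\psi},\quad\check y=y+\psi\check\psi .
\end{equation}
On the intersection we have $y=t_1t_2/x$ and $\psi=t_1\theta/x$. This gives $\check\psi=t_2\check\theta/\check x$ and $\check y=t_1t_2/\check x$. Hence the four functions extend to all of $\check U$, and they satisfy
$$
\check x\check y=t_1t_2,\qquad\check x\check\psi=t_2\check\theta,\qquad\check y\check\theta=t_1\check\psi,\qquad\check\theta\check\psi=0 .
$$

In both cases, then, $\check U$ is the smooth locus of a second family of the form \eqref{e:models}, with the same bosonic reduction, and with $t_1$ and $t_2$ exchanged in the NS case. We call it the \emph{standard dual}. Applying the formulas twice gives back the original coordinates.

Let now $X\to S$ be a stable supercurve with smooth locus $j\colon U\hookrightarrow X$, and let $q$ be a node of a closed fibre. \emph{Superconformal coordinates} at $q$ consist of even functions $t$, or $t_1,t_2$, defined \'etale locally on $S$, and of an \'etale morphism from an \'etale neighbourhood of $q$ to the corresponding pullback of \eqref{e:models}, with all functions vanishing at $q$. In such coordinates the standard dual defines a subsheaf of $j_*\Oc_{\check U}$.

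\begin{defin}\label{d:N2}
An $N=2$ structure on a stable supercurve $X\to S$ is an \'etale subsheaf of superalgebras $\Oc_{\check X}\subset j_*\Oc_{\check U}$, equal to $\Oc_{\check U}$ on $U$, which near each node of a closed fibre is the standard dual in some superconformal coordinates. The pair $(X,\check X)$ is called a stable $N=2$ SUSY curve. We denote by $\Mb$ the superstack of these pairs with $X$ in $\Cb$.
\end{defin}

For smooth curves this is the notion of Subsection \ref{ss:dual}. In general the local models show that $\Oc_{\check X}$ is a nilpotent extension of $\Oc_{X_\bos}$ by coherent sheaves, and that $\check X\to S$ is a stable supercurve. The smooth locus remains schematically dense after any base change, so $N=2$ structures can be pulled back. The definition is symmetric in $X$ and $\check X$.

On a fibre, the odd part $\check F$ of $\Oc_{\check X}$ is generated by $(dx/x)\otimes\theta^{-1}$ at an R node, and by $dx\otimes\theta^{-1}$ and $dy\otimes\psi^{-1}$ at an NS node. Therefore $\check F=\mathcal Hom(F,\omega_C)$. This functor is an exact anti-equivalence of torsion-free sheaves which changes the sign of $\chi$, so it preserves semistability. Thus $(X,\check X)\mapsto(\check X,X)$ is an isomorphism
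\begin{equation}\label{e:duality}
\Mb\simeq\overline{\mathfrak M}_{g,2g-2-d}.
\end{equation}

\subsection{Blowing up the boundary}
Let $S$ be a chart of $\Sf$. Over $S^1$ the sheaf $\Omega_{X/S}$ has, locally, a free resolution of length one which is stable under base change. So the formation of $\mathcal T=\pi_*\mathcal Ext^1(\Omega_{X/S},\Oc_X)$ commutes with base change there. In a presentation \eqref{e:R} the completion of $\mathcal T$ is $(\widehat\Oc_{S,s}/(t,\tau))[\theta]$. Hence $\mathcal T$ is locally free over the quotient of $\Oc_{S^1}$ by its annihilator, and this annihilator also commutes with base change.

We define $\Ic\subset\Oc_S$ as the coherent ideal of the functions which annihilate $\mathcal T$ over $S^1$.

\begin{lemma}\label{l:ideal}
Let $P$ be a power series superalgebra and $\Spec P\to S$ a morphism. Choose presentations of the nodes over $P$, with parameters $(t_i,\tau_i)$. On the open set of $\Spec P$ where the $t_j$ with $j\ne i$ are invertible, $\Ic$ generates the ideal $(t_i,\tau_i)$. In particular, in the coordinates of Theorem \ref{t:smooth},
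$$
\Ic\,\widehat\Oc_{S,s}=\prod_{i=1}^n(t_i,\tau_i).
$$
\end{lemma}
\begin{proof}
The sheaf $\mathcal Ext^1(\Omega_{X_P/P},\Oc_{X_P})$ is finite over $P$, so it is the sum of its completed stalks at the nodes of the closed fibre. We may therefore compute it on the families \eqref{e:R} and \eqref{e:NS}. The first case was treated above. In the second, if $t_2$ is invertible we can eliminate $\psi=y\theta/t_2$, and the equations reduce to
$$
(x-\tau_2\theta/t_2)\,y=t_1t_2+\tau_1\theta .
$$
This has the form \eqref{e:R}, with ideal $(t_1,\tau_1)$. The case where $t_1$ is invertible is symmetric.

By flat base change it follows that $\Ic\,\widehat\Oc_{S,s}=\bigcap_i(t_i,\tau_i)$. These are monomial ideals in disjoint sets of variables, so their intersection is their product.
\end{proof}

Locally on $S$, choose an even section $f$ of $\Ic$ which generates the image of $\Ic$ in $\Oc_{S_\bos}$. Put $\Oc'=f^{-1}\Ic$, a coherent sheaf of meromorphic functions. Write $\widehat\Oc_{S,s}=\C[[t_i,\tau_i,w]]$, where $w$ stands for the remaining even and odd coordinates, and put $\zeta_i=\tau_i/t_i$. Lemma \ref{l:ideal} says that
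$$
\Ic\,\widehat\Oc_{S,s}=t_1\cdots t_n\,\C[[t_i,\zeta_i,w]].
$$
Moreover, $f$ is the product of $t_1\cdots t_n$ with a unit of $\C[[t_i,\zeta_i,w]]$. So
\begin{equation}\label{e:blowup}
\widehat\Oc'_s=\C[[t_i,\zeta_i,w]],\qquad\tau_i=t_i\zeta_i .
\end{equation}
It follows that $\Oc'$ is independent of $f$ and is a sheaf of superalgebras. We call $S'=\Spec\Oc'$ the \emph{blow-up} of $S$ along $\Ic$. It is smooth, and the morphism $S'\to S$ is finite. This morphism is an isomorphism over $S^0$ and on bosonic reductions. The ideal $\Ic\Oc'=(f)$ defines a normal crossing Cartier divisor $\Delta\subset S'$.

\subsection{Representability}
We first construct an $N=2$ structure over $S'$.

\begin{lemma}\label{l:universal}
On $X'=X\times_SS'$ the sheaf $j_*\Oc_{\check U}$ is an $N=2$ structure.
\end{lemma}
\begin{proof}
Over the ring \eqref{e:blowup} the odd parameters can be removed. Indeed, the substitutions
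\begin{equation}\label{e:subst}
x'=x(1-\zeta\theta)\quad\text{in \eqref{e:R}},\qquad\qquad
x'=x-\zeta_2\theta,\quad y'=y-\zeta_1\psi\quad\text{in \eqref{e:NS}},
\end{equation}
with the other coordinates unchanged, bring the equations to the form \eqref{e:models}.

We make these coordinates algebraic. Rescaling $x'$ and $y'$ multiplies the $t_i$ by arbitrary units, so we may assume that $f=\prod t_i$. By Lemma \ref{l:approx} we can write $f=\prod t_i'$ in the henselization of $\Oc_{S',s}$, with $t'_i\equiv t_i$ modulo $\mf^2$. For $j\ne i$ the element $t'_j$ is not a zero divisor modulo $t_i$. Hence $t'_i$ is a multiple of $t_i$, and the factor is a unit. After a further rescaling, the $t_i$ therefore lie in the henselization.

By Lemma \ref{l:approx} again, the equations \eqref{e:models} have a solution in the henselization of $X'$ at the node which agrees with the formal one modulo $\mf^4$. On the complete local ring this solution induces a surjective endomorphism, which is an isomorphism because the ring is Noetherian. So we have superconformal coordinates.

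The nodes have codimension $2$ in $X'$. By Lemma \ref{l:hartogs} the standard dual in these coordinates is all of $j_*\Oc_{\check U}$.
\end{proof}

We call this the \emph{universal structure}. The next two lemmas justify the name.

\begin{lemma}\label{l:exist}
Let $R$ be an Artin local superalgebra and $\Spec R\to S$ a morphism. Every $N=2$ structure on $X_R$ is the pullback of the universal structure under some lifting $\Spec R\to S'$.
\end{lemma}
\begin{proof}
Choose superconformal coordinates in which the structure is standard, with parameters $t_i\in\mf_R$. Choose a surjection $P\to R$ from a power series superalgebra which has, among its variables, distinct even variables $T_i$ mapping to $t_i$. By Lemma \ref{l:global}, $X_R$ lifts successively to the rings $P/\mf^k$, $k\gg0$, together with presentations with parameters $(T_i,0)$. Since $S$ is a chart, these liftings come from a morphism $\Spec P\to S$ which extends the given one.

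By Lemma \ref{l:ideal}, outside a subset of codimension at least $2$ of $\Spec P$ the ideal $\Ic P$ is generated by $\prod T_i$. There it is also generated by $f$, as one sees modulo the odd functions. So the elements of $f^{-1}\Ic$ pull back to functions which are regular in codimension one. These are regular by Lemma \ref{l:hartogs}, and we get a lifting $\Spec P\to S'$.

By Lemma \ref{l:approx} we can replace the presentations over $P$ by superconformal coordinates which reduce to the given ones over $R$. (The last requirement is a polynomial condition, because $\ker(P\to R)$ is finitely generated.) The standard dual in these coordinates and the pullback of the universal structure to $P$ are both equal to $j_*\Oc_{\check U}$, by Lemma \ref{l:hartogs}. Hence they agree, and so do their restrictions to $R$.
\end{proof}

By \eqref{e:blowup}, the fibre of $S'$ over a closed point $s$ is $\Spec\C[\zeta_1,\dots,\zeta_n]$. Its tangent vectors are the morphisms from $\Spec\C[\epsilon]$, with $\epsilon$ odd, given by $\zeta_i=c_i\epsilon$. Each of them defines an $N=2$ structure on $X_s\times\Spec\C[\epsilon]$.

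\begin{lemma}\label{l:unique}
This structure is the constant one only if all the $c_i$ vanish.
\end{lemma}
\begin{proof}
Restrict to $\C[\epsilon]$ the superconformal coordinates of Lemma \ref{l:universal}. Denote them by primes, and their values at $\epsilon=0$ by unprimed letters. Up to multiplying the $c_i$ by nonzero constants, the two systems are related by \eqref{e:subst} modulo $\mf^4$. On the branch $x\neq0$ the error terms are divisible by $x^2$, and likewise on the branch $y\ne0$.

A section of the constant structure has regular expansions on the two branches, and these have the same constant term in $\C[\epsilon]$. We test this on $\check\theta'$. At an R node, \eqref{e:dualR} gives
$$
\check\theta'=\frac{Dx'}{x'\,D\theta'}=\check\theta+c\epsilon+O(x),\qquad\quad
\check\theta'=-\frac{Dy'}{y'\,D\theta'}=\check\theta+O(y)
$$
on the two branches, so $c=0$. At an NS node, \eqref{e:dualNS} gives $\check\theta'=\check\theta+c_2\epsilon+O(x)$ on the first branch, while $\check\theta'=0$ on the second. So $c_2=0$, and by symmetry $c_1=0$.
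\end{proof}

\begin{thm}\label{t:main}
The forgetful morphism $p\colon\Mb\to\Cb$ is representable, and over every chart $S$ it is the blow-up $S'\to S$. Consequently:
\begin{enumerate}
\item $\Mb$ is a smooth algebraic superstack of dimension $(4g-4\,|\,4g-4)$, of finite type and universally closed, with bosonic reduction $\Pb$;
\item it contains $\Cf$ as a dense open substack, whose complement is the support of a canonical normal crossing Cartier divisor $\Delta$;
\item the duality of smooth supercurves extends to an isomorphism $\Mb\simeq\overline{\mathfrak M}_{g,2g-2-d}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $T\to S$ be a morphism, and let an $N=2$ structure on $X_T$ be given. We must show that it is induced by a unique lifting $T\to S'$. Over $T'=T\times_SS'$ we have two structures $\check X_1$ and $\check X_2$, pulled back from $T$ and from $S'$.

We claim that the condition $\check X_1=\check X_2$ is represented by a closed sub-superscheme $Z\subset T'$. Locally on $T'$ the curve $\check X_2$ is projective. So there is an affine open set $V$ containing all the nodes, with an even function $h\in\Oc_{\check X_2}(V)$ which vanishes at the nodes and defines a relative Cartier divisor finite over $T'$. Finitely many algebra generators of $\Oc_{\check X_1}(V)$ lie in $h^{-k}\Oc_{\check X_2}(V)$ for some $k$. After a base change, the inclusion $\Oc_{\check X_1}\subset\Oc_{\check X_2}$ holds if and only if their classes vanish in
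$$
h^{-k}\Oc_{\check X_2}(V)/\Oc_{\check X_2}(V).
$$
This module is locally free of finite rank over the base, so the condition is closed. The opposite inclusion is treated in the same way, and the claim follows.

The morphism $Z\to T$ is finite. By Lemmas \ref{l:exist} and \ref{l:unique}, its fibre over each closed point is nonempty and has no nonzero tangent vector, so it is a single reduced point. By Nakayama's lemma $Z\to T$ is a closed immersion. By Lemma \ref{l:exist} every Artin point of $T$ factors through $Z$. Hence $Z\simeq T$, which proves the first assertion.

Statements (1) and (2) now follow from Theorem \ref{t:smooth} and \eqref{e:blowup}, since the construction of $\Ic$ is compatible with smooth base change. Statement (3) is \eqref{e:duality}.
\end{proof}

\subsection{The good moduli space}
If $d\le0$ or $d\ge2g-2$, some smooth supercurves have odd infinitesimal automorphisms, by \eqref{e:odd}. In the remaining degrees there are none, even at the boundary. These degrees include $d=g-1$, the degree of $N=1$ SUSY curves.

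\begin{lemma}\label{l:noodd}
If $0<d<2g-2$, no point of $\Mb$ has a nonzero odd infinitesimal automorphism.
\end{lemma}
\begin{proof}
If a subcurve $C'\subset C$ meets the rest of $C$ in $k$ points, then $2\chi(\Oc_{C'})=k-\deg\omega_C|_{C'}$. So $\Oc_C$ is semistable. As $F$ and $\check F$ are semistable of positive degree,
$$
\Hom(F,\Oc_C)=\Hom(\check F,\Oc_C)=0 .
$$
An odd infinitesimal automorphism gives odd derivations of $\Oc_X$ and of $\Oc_{\check X}$. Their components $F\to\Oc_C$ and $\check F\to\Oc_C$ are $\Oc_C$-linear, so they vanish.

On the smooth locus write the automorphism as $z'=z+\epsilon\,b(z)\theta$, $\theta'=\theta+\epsilon\,a(z)$. By \eqref{e:dual} we have $\check\theta'=\check\theta-\epsilon\,b(\check z)$. So the two components are $a$ and $-b$, and the automorphism is trivial.
\end{proof}

\begin{remark}
The lemma fails for $\Cb$. Let all the components of the normalization of $C$ be rational, and let $F$ be the direct image of the line bundle of degree $-1$ on each of them. Then $F$ is semistable of degree $g-1$. The maps $\Omega_{\mathbb P^1}\to\Oc_{\mathbb P^1}(-1)$ give nonzero derivations $\Oc_C\to F$, and hence odd vector fields on $X$.
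\end{remark}

Following Alper \cite{Alp}, we call a quasi-compact morphism $\phi$ from an algebraic superstack to a superscheme a \emph{good moduli space} if $\phi_*\Oc=\Oc$ and $\phi_*$ is exact on quasi-coherent sheaves.

\begin{thm}\label{t:good}
For $0<d<2g-2$ the superstack $\Mb$ has a good moduli space. It is an ordinary proper scheme, and a nilpotent thickening of $\overline P_{g,d}$.
\end{thm}
\begin{proof}
Let $S$ be a chart of $\Mb$ and $s\in S$ a closed point. The kernel of the map from the relative tangent space at $s$ to the tangent space of $S$ consists of the infinitesimal automorphisms. By Lemma \ref{l:noodd} this map is injective on odd parts. So we can find odd functions near $s$ whose differentials form a basis of the odd relative cotangent space. Their zero locus is again a chart near $s$, of relative odd dimension zero.

Thus $\Mb$ has a groupoid presentation whose two projections are smooth of relative odd dimension zero. Such morphisms pull back the ideal $\Nc$ to the ideal $\Nc$. Hence $\Nc$ descends to a nilpotent ideal on $\Mb$. It defines $\Pb$, and the quotients $\Nc^k/\Nc^{k+1}$ are coherent on $\Pb$.

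The direct image under $\Pb\to\overline P_{g,d}$ preserves coherence, and its higher direct images vanish on quasi-coherent sheaves \cite{Alp}. Let $\phi$ be the induced continuous map from $\Mb$ to $\overline P_{g,d}$. Filtering by the powers of $\Nc$, we see that $R^i\phi_*$ vanishes on quasi-coherent sheaves for $i>0$. We also see that $\phi_*\Oc$ is a nilpotent extension of $\Oc_{\overline P_{g,d}}$ by finitely many coherent sheaves. So $(\overline P_{g,d},\phi_*\Oc)$ is a superscheme of finite type and a good moduli space. It is proper because $\overline P_{g,d}$ is.

Finally, every family is isomorphic to its pullback under the parity automorphism of the base. So $\phi_*\Oc$ is purely even.
\end{proof}

\section{The canonical bundle of the supermoduli}\label{s:can}

For a stable supercurve $\pi\colon X\to S$ and an $S$-flat coherent sheaf $\Vc$ on $X$, we write $B(\Vc)=\Ber R\pi_*\Vc$, and we set $\lambda=B(\Oc_X)$; see \cite{Vor,FKP}. We regard all Berezinians as even line bundles, changing their parity if necessary. The functor $B$ commutes with base change, it is multiplicative in exact sequences, and $B(\Pi\Vc)=B(\Vc)^{-1}$.

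These identifications depend on sign conventions. In the next subsection we consider isomorphisms of line bundles only up to sign, that is, we only retain their squares. The sign is dealt with in the proof of Theorem \ref{t:can}.

\subsection{Unimodular bundles}

\begin{lemma}\label{l:char}
Let $A$ be a semilocal superalgebra and $\chi$ a homomorphism from $GL_{n|n}(A)$ to an abelian group. Assume that $\chi$ is trivial on the diagonal matrices which have the same entry $a$ in one even and one odd place, and $1$ elsewhere. Then $\chi$ is trivial on all matrices of Berezinian $1$.
\end{lemma}
\begin{proof}
By block elimination, followed by ordinary elimination over the semilocal ring $A_0$, every matrix is a product of elementary matrices and a diagonal one. An elementary matrix is its own commutator with a suitable constant diagonal matrix, so $\chi$ is trivial on it. A diagonal matrix of Berezinian $1$ is a product of matrices as in the statement.
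\end{proof}

\begin{prop}\label{p:triv}
Let $\Vc$ be a locally free sheaf of rank $(n|n)$ on a stable supercurve $X\to S$, with a trivialization of $\Ber\Vc$. Then $B(\Vc)$ has a canonical trivialization $e(\Vc)$, defined up to sign and compatible with isomorphisms and base change. It does not change if $\Vc$ is replaced by $\Vc'\oplus\Vc/\Vc'$ for a subbundle $\Vc'$, or by $\Vc\oplus\Gc\oplus\Pi\Gc$ for a locally free sheaf $\Gc$.
\end{prop}
\begin{proof}
By a \emph{meromorphic isomorphism} $\varphi\colon\Vc_1\dashrightarrow\Vc_2$ of locally free sheaves we mean an isomorphism outside an effective relative Cartier divisor $Z$ contained in the smooth locus. Locally on $S$ choose an odd coordinate $\theta$ near $Z$. For large $k$, the sheaf $\Vc_1(-kZ)$ embeds in $\Vc_1$ and in $\Vc_2$. Both embeddings remain injective on the fibres, and also on the fibres modulo $\theta$. Hence each cokernel $Q$ fits in an exact sequence
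$$
0\to\Pi(Q/\theta Q)\xrightarrow{\ \theta\ }Q\to Q/\theta Q\to0
$$
of sheaves which are finite and flat over $S$. This trivializes $B(Q)$, and we obtain an isomorphism
$$
B_\theta(\varphi)\colon B(\Vc_1)\simeq B(\Vc_2).
$$
The trivializations are multiplicative in exact sequences of such cokernels. Therefore $B_\theta(\varphi)$ does not depend on $k$ or $Z$, and it is compatible with compositions, with filtrations by subbundles, with $\Pi$ and with base change.

Given $s\in S$, trivialize $\Vc$ near the nodes and the generic points of $X_s$, and rescale one basis vector so that the basis has Berezinian $1$. Over a neighbourhood of $s$ this gives a meromorphic isomorphism $\varphi\colon\Oc_X^{n|n}\dashrightarrow\Vc$ with $\Ber\varphi=1$. Since $B(\Oc_X^{n|n})=\Oc_S$, we can put $e(\Vc)=B_\theta(\varphi)(1)$.

We must show that this is independent of $\theta$ and $\varphi$. It is enough to do so when $S$ is the spectrum of an Artin local superalgebra $R$. In that case we may suppose that an odd coordinate has been chosen at every smooth closed point.

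For two such choices, the ratio $B_\theta(\varphi)/B_{\theta'}(\varphi)$ is a finite product of local factors. The factor at a point $q$ depends only on the matrix of $\varphi$ in local bases at $q$, which we take of Berezinian $1$. As a function of this matrix it is a homomorphism $GL_{n|n}(K_q)\to R_0^\times/\{\pm1\}$, where $K_q$ is the total ring of fractions of $\Oc_{X,q}$. This homomorphism is trivial on maps of the form $a\oplus\Pi a$. By Lemma \ref{l:char} all the local factors are trivial.

Two choices of $\varphi$ differ by a matrix of Berezinian $1$ over the semilocal ring $K$ of $X$ at its nodes and generic points. The map $\gamma\mapsto B_\theta(\gamma)$ is a homomorphism $GL_{n|n}(K)\to R_0^\times/\{\pm1\}$, and Lemma \ref{l:char} applies to it for the same reason. So $e(\Vc)$ is well defined.

For a subbundle $\Vc'$, a splitting near the nodes and generic points gives a meromorphic isomorphism $\Vc'\oplus\Vc/\Vc'\dashrightarrow\Vc$. It is the identity on $\Vc'$ and on $\Vc/\Vc'$. Hence it has Berezinian $1$, and $B_\theta$ takes it to the standard isomorphism. For the last claim, use a meromorphic basis of $\Gc$ together with the corresponding basis of $\Pi\Gc$.
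\end{proof}

\subsection{The $N=2$ Mumford isomorphism}
The canonical bundle $K$ of a smooth algebraic superstack is the Berezinian of its cotangent complex.

\begin{thm}\label{t:can}
For all $g\ge2$ and all $d$ there are isomorphisms
$$
K_{\Cb}\simeq\lambda^2,\qquad K_{\Mb}\simeq\lambda^2(-\Delta).
$$
\end{thm}
\begin{proof}
Put $\mathcal L=K_{\Cb}\otimes\lambda^{-2}$. We first trivialize $\mathcal L^2$.

Let $S$ be a chart of $\Cb$, and restrict the family to $S^1$. There the total space $X$ is smooth and the fibres are local complete intersections. The relative tangent complex is $\mathbb T=[\Theta_X\to\pi^*\Theta_S]$, in degrees $0$ and $1$. On each fibre its hypercohomology gives the infinitesimal automorphisms in degree $0$ and the first order deformations in degree $1$, and vanishes in the other degrees. So the Kodaira--Spencer morphism identifies the tangent complex of $\Cb$ with $R\pi_*\mathbb T[1]$, and
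$$
K_{\Cb}|_{S^1}\simeq B(\Theta_X)\otimes B(\pi^*\Theta_S)^{-1}.
$$
Let $\Wc=\Ber\Omega_X\otimes\pi^*(\Ber\Omega_S)^{-1}$. The relative dualizing sheaf is $\Pi\Wc$, so Serre duality gives $B(\Wc)\simeq\lambda^{-1}$. Consequently
$$
\mathcal L|_{S^1}\simeq B(\Vc),\qquad\Vc=\Theta_X\oplus\Pi\pi^*\Theta_S\oplus\Wc\oplus\Pi\Oc_X .
$$
The bundle $\Vc$ has equal even and odd ranks, and its Berezinian is canonically trivial. By Proposition \ref{p:triv}, $e(\Vc)^2$ trivializes $\mathcal L^2$ on $S^1$. By Lemma \ref{l:hartogs} it extends to a trivialization on $S$.

Over $S^0$ we have the exact sequence $0\to\Theta_{X/S}\to\Theta_X\to\pi^*\Theta_S\to0$. There Proposition \ref{p:triv} gives
$$
e(\Vc)=e(\Theta_{X/S}\oplus\Ber\Omega_{X/S}\oplus\Pi\Oc_X),
$$
and the right-hand side is compatible with all base changes. As $S^0$ is schematically dense in $S$, the sections $e(\Vc)^2$ glue to a trivialization $e^2$ of $\mathcal L^2$ on $\Cb$.

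The square roots of $e^2$ form a $\mu_2$-torsor. It is trivial if its restriction to the bosonic reduction $\Pb$ is trivial. All regular functions on $\Pb$ are constant, so it is enough to show that $\mathcal L$ is trivial on $\Pb$, and we may work over the open sets $S^1_\bos$.

There $X$ is the total space of an odd line bundle over a family of ordinary curves $C$. So $\mathbb T$ is a successive extension of $\mathbb T_C$, $\Oc_C$, $\Pi F^{-1}$ and $\Pi(F\otimes\mathbb T_C)$, where $\mathbb T_C$ is the relative tangent complex of $C$. The cohomology sheaves of $\mathbb T_C$ are $\omega^{-1}$ and a line bundle on the locus of nodes. The direct image of the latter is a line bundle on the boundary divisor. Its determinant is the line bundle of that divisor, whether or not we tensor with $F$, so these two contributions cancel. Write $\delta(\,\cdot\,)=\det R\pi_*(\,\cdot\,)$. The Deligne pairing
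$$
\langle M,N\rangle=\delta(M\otimes N)\,\delta(\Oc)\,\delta(M)^{-1}\delta(N)^{-1}
$$
is bimultiplicative \cite{Del2}. Using this and Serre duality we get
\begin{align*}
K_{\Cb}|_{\Pb}&\simeq\delta(\omega^{-1})\,\delta(\Oc)\,\delta(F^{-1})^{-1}\delta(F\otimes\omega^{-1})^{-1}
=\langle F^{-1},F\otimes\omega^{-1}\rangle\\
&\simeq\langle F,\omega\otimes F^{-1}\rangle\simeq\delta(\Oc)^2\,\delta(F)^{-2}=\lambda^2|_{\Pb}.
\end{align*}
This proves the first isomorphism.

By \eqref{e:blowup}, the morphism $p$ is given in coordinates by $\tau_i=t_i\zeta_i$. The Berezinian of its differential is $(t_1\cdots t_n)^{-1}$. Hence $p^*K_{\Cb}\simeq K_{\Mb}(\Delta)$, and the second isomorphism follows.
\end{proof}

\subsection{Uniqueness}
A compact superspace may have nonconstant nilpotent functions. So the poles of a Mumford form need not, a priori, determine it up to a constant. For $N=2$ they do.

\begin{prop}\label{p:unique}
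Let $0<d<2g-2$. Every regular function on $\Mb$ or on $\Cb$ is constant, and for $g\ge3$ the same holds on $\Cf$. In particular, the isomorphisms of Theorem \ref{t:can} are unique up to a constant factor.
\end{prop}
\begin{proof}
The corresponding statements hold for the bosonic reductions. For $\Cf$ this is because the Picard varieties are projective and the moduli space of smooth curves of genus $g\ge3$ has only constant functions. Since $\Cf$ is schematically dense in both compactifications, it suffices to prove that $\Nc^k/\Nc^{k+1}$ has no nonzero section on $\Cf$ for $k>0$.

By \eqref{e:odd} and Serre duality, this sheaf is $\bigwedge^k\Ec\subset\Ec^{\otimes k}$, where
$$
\Ec=\pi_*(\omega\otimes F)\oplus\pi_*(\omega^2\otimes F^{-1}).
$$
A section of $\Ec^{\otimes k}$ is invariant under the scalar automorphisms of $F$. So it only has components in which each of the two summands of $\Ec$ occurs $m=k/2$ times.

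Fix a smooth curve $C$ and a Poincar\'e bundle $\mathcal F$ on $\Pic^d(C)\times C$. Such a component restricts to a section of a line bundle on $\Pic^d(C)\times C^m\times C^m$. Over a point $(x_1,\dots,x_m,y_1,\dots,y_m)$ this line bundle is $\bigotimes_i\mathcal F_{x_i}\otimes\mathcal F_{y_i}^{-1}$. It is algebraically trivial on $\Pic^d(C)$, and under the autoduality of the Jacobian it corresponds to $\Oc_C(\sum x_i-\sum y_i)$. For general points it is therefore nontrivial and has no sections. So the component vanishes on every Picard variety, and hence it is zero.
\end{proof}

\end{document}
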